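\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pG}{\mathbf{\Gamma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

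\begin{document}

\title{Forward filtering under the weak H\"ormander condition:\\ optimal regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the filter of a partially observed diffusion whose vector fields satisfy the weak H\"ormander condition, in any dimension and with brackets of any length. We prove that the filter has a density at each fixed time if the diffusion coefficients are square-Dini continuous in the signal variable. For kinetic and, more generally, Kolmogorov-type signals, Dini continuity gives a continuous density with pathwise two-sided Gaussian bounds. The variances in these bounds are deterministic, and no flattening at infinity is needed. Both continuity conditions are optimal, already for the classical Langevin signal and a scalar observation.
\end{abstract}

\section{Introduction}

Consider a particle with position $X$ and velocity $V$ which is seen only through a process $Y$:
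\begin{equation}\label{kin}
\begin{cases}
dX_s=V_s\,ds,\\
dV_s=b(s,X_s,V_s,Y_s)ds+\bar\sigma(s,X_s,V_s,Y_s)dW^1_s+\hat\sigma(s,X_s,V_s,Y_s)dW^2_s,\\
dY_s=h(s,X_s,V_s,Y_s)ds+\theta(s,Y_s)dW^1_s.
\end{cases}
\end{equation}
The noise reaches the position only through the drift. This is the simplest instance of the weak H\"ormander condition \cite{Ho}. For scalar $X,V,Y$, Pascucci and Pesce \cite[Section 3.1]{PP} proved that the conditional law of $(X,V)$ given the observations has a density. They identified it with the normalized fundamental solution of the forward filtering SPDE and, building on \cite{PP2}, bounded it above and below by Gaussian kernels. They assume
\[
\bar\sigma\in C^{3+\alpha},\qquad \hat\sigma\in C^{2+\alpha},\qquad b\in C^1,\qquad h\in C^2
\]
in the variables $(x,v,y)$, and that the derivatives of $\bar\sigma$ and $h$ decay at infinity.

In this paper we determine how much regularity these conclusions require, and we extend the existence of the density to all systems satisfying the weak H\"ormander condition. Given smooth vector fields $\X_0,\dots,\X_d$ on $\R^N$, we consider
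\begin{equation}\label{sys}
\begin{cases}
dZ_s=\X_0(Z_s)ds+\X_i(Z_s)\circ d\xi^i_s,\\
d\xi_s=b(s,Z_s,Y_s)ds+\bar\sigma(s,Z_s,Y_s)dW^1_s+\hat\sigma(s,Z_s,Y_s)dW^2_s,\\
dY_s=h(s,Z_s,Y_s)ds+\theta(s,Y_s)dW^1_s.
\end{cases}
\end{equation}
Here $\xi$ is $\R^d$-valued, $Y$ is $\R^n$-valued, $\circ$ is the Stratonovich differential, and repeated indices are summed. The functions $b$ and $h$ are bounded and measurable. Let $\omega$ be a modulus of continuity of $\bar\sigma$ and $\hat\sigma$ in the variable $z$. Two conditions on $\omega$ occur, the \emph{square-Dini} and the \emph{Dini} condition:
\[
(\mathrm D_2)\quad\int_0^1\frac{\omega(\rho)^2}{\rho}\,d\rho<\infty,
\qquad\qquad
(\mathrm D_1)\quad\int_0^1\frac{\omega(\rho)}{\rho}\,d\rho<\infty.
\]
Our results, Theorems \ref{tfil} and \ref{topt}, can be summarized as follows.
\begin{itemize}
\item[i)] Under $(\mathrm D_2)$ the filter of \eqref{sys} has a density at each time after the initial one, whatever the initial law.
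\item[ii)] Under $(\mathrm D_1)$, if $\X_0$ is linear, $\X_1,\dots,\X_d$ are constant and the signal starts from a point, the density is continuous. It satisfies two-sided Gaussian bounds at all times and all points, with probability one.
\item[iii)] For \emph{every} modulus violating $(\mathrm D_2)$ there is a model \eqref{kin} whose filter at time $1$ is almost surely singular. For \emph{every} modulus violating $(\mathrm D_1)$ there is one for which the Gaussian upper bound fails almost surely.
\end{itemize}
In the examples of iii), $V$ is a standard Brownian motion. The law of the signal is therefore Gaussian, and the irregularity is created by conditioning alone.

\begin{example}
System \eqref{kin} corresponds to $\X_0=v\partial_x$ and $\X_1=\partial_v$. Statement ii) covers this model in any dimension, as well as chains of any number of integrators. A vehicle moving at unit speed with noisy heading $v$ corresponds to $\X_0=\cos v\,\partial_{x_1}+\sin v\,\partial_{x_2}$ and $\X_1=\partial_v$. It is not of Kolmogorov type, and it is covered by i). If $\omega(\rho)=|\log\rho|^{-\alpha}$ near zero, the two conditions read $\alpha>1/2$ and $\alpha>1$.
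\end{example}

Conditional densities under H\"ormander-type conditions were obtained for smooth coefficients by Bismut and Michel \cite{BM}, Chaleyat-Maurel and Michel \cite{CM} and Krylov \cite{Kr2}. Krylov \cite{Kr1} treated non-degenerate systems with Lipschitz coefficients. After \cite{PP}, Zhang and Zhang \cite{ZZ} developed a Besov theory of stochastic kinetic equations in any dimension, with coefficients in H\"older classes, and applied it to filtering. For deterministic Kolmogorov operators, Gaussian bounds with H\"older coefficients are proved in \cite{CMPZ,LPP}. Dini-type coefficients are studied in \cite{DEK,DKL,KLS} in the uniformly parabolic case, and in \cite{BBS,Fa} for certain degenerate operators. Fabes and Kenig \cite{FK} showed that continuous coefficients may produce singular transition probabilities. The square-Dini condition is familiar from the work of Fabes, Jerison and Kenig \cite{FJK} on elliptic measure.

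The approach of \cite{PP} writes the filtering equation in non-divergence form and removes the noise by the It\^o--Wentzell formula. Both steps differentiate the coefficients, so we work with the equation for measures instead. For i) we use a Campanato iteration, as in \cite{DEK}, on the balls of Nagel, Stein and Wainger \cite{NSW}. The frozen SPDE is handled by adapting Kohn's proof of H\"ormander's theorem \cite{Ko}, and an orthogonality identity makes the errors add in squares. For ii) we convolve the filter with a Gaussian kernel whose width shrinks to zero at the terminal time. We then prove a maximum principle for the result, using integral norms with a time-dependent exponent. Gaussian smoothing of fixed width is a standard tool for the Zakai equation \cite{KX}, and time-dependent exponents are classical in heat kernel estimates \cite{Da}. The examples in iii) are modelled on Riesz products and lacunary series \cite{Zy}.

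Section \ref{s2} states the results on SPDEs, and Section \ref{s3} applies them to filtering. Sections \ref{s4}, \ref{s5} and \ref{s6} contain the proofs of i), ii) and iii), and can be read independently. Section \ref{s7} lists the main symbols.

\section{Fundamental solution of degenerate Zakai equations}\label{s2}

We identify vector fields with first order operators. For a word $I=(i_1,\dots,i_k)$ with letters in $\{0,\dots,d\}$ and $i_k\ne0$, put
\[
\X_I=[\X_{i_1},[\X_{i_2},\dots[\X_{i_{k-1}},\X_{i_k}]\dots]].
\]
The weight $|I|$ is the number of letters, with each $0$ counted twice. A \emph{modulus} is a concave non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. We write $u(\ph)=\int\ph\,du$.

Let $W$ be an $n$-dimensional Brownian motion on a filtered probability space with the usual conditions. Let $a,\sigma,b,h$ be predictable random fields on $[t,T]\times\R^N$, with values in the symmetric $d\times d$ matrices, $\R^{d\times n}$, $\R^d$ and $\R^n$ respectively. We study
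\begin{equation}\label{spde}
du_s=(\X_0+\mathcal A_s)^*u_s\,ds+(\mathcal G_s^k)^*u_s\,dW^k_s,
\end{equation}
where
\[
\mathcal A_s=\tfrac12a_s^{ij}\X_i\X_j+b^i_s\X_i,\qquad \mathcal G^k_s=\sigma_s^{ik}\X_i+h^k_s .
\]

\begin{definition}\label{dsol}
A solution of \eqref{spde} is an adapted, weakly continuous process $(u_s)_{s\in[t,T]}$ of finite non-negative measures on $\R^N$ such that $\sup_sE[u_s(1)^2]<\infty$ and
\[
u_s(\ph)=u_t(\ph)+\int_t^su_r(\X_0\ph+\mathcal A_r\ph)dr+\int_t^su_r(\mathcal G_r^k\ph)dW_r^k,\qquad \ph\in C_c^\infty(\R^N).
\]
If $u_t=\delta_z$, we call $u$ a fundamental solution with pole $(t,z)$. The density of $u_s$, when it exists, is then denoted by $\pG(t,z;s,\cdot)$.
\end{definition}

\begin{assumption}[Weak H\"ormander condition]\label{aH}
The fields $\X_I$ span $\R^N$ at every point.
\end{assumption}

\begin{assumption}[Coercivity]\label{aC}
There are constants $M,m>0$ such that $a,\sigma,b,h$ are bounded by $M$ and $a-\sigma\sigma^*\ge mI$.
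\end{assumption}

\begin{assumption}[Regularity]\label{aR}
For a modulus $\omega$ and all $s,z,\z$, we have
\[
|a_s(z)-a_s(\z)|+|\sigma_s(z)-\sigma_s(\z)|\le\omega(|z-\z|).
\]
\end{assumption}

\begin{theorem}\label{t1}
Let Assumptions \ref{aH}--\ref{aR} and $(\mathrm D_2)$ hold, and let $u$ be a solution of \eqref{spde}. For every $s\in(t,T]$, with probability one, $u_s$ has a density in $L^2_{\rm loc}(\R^N)$.
\end{theorem}

We say that the fields are \emph{of Kolmogorov type} if $\X_0(z)=Bz$ for a matrix $B$, and $\X_1,\dots,\X_d$ are the columns of a constant $N\times d$ matrix $\ee$. Assumption \ref{aH} then means that
\[
\mathcal C(\tau)=\int_0^\tau e^{\rho B}\ee\ee^*e^{\rho B^*}d\rho
\]
is positive definite for $\tau>0$. Let $\Gamma_\lambda(\tau,\cdot)$ be the centred Gaussian density with covariance $\lambda\mathcal C(\tau)$, and put
\[
\gamma_s^{t,z}=e^{(s-t)B}z+\int_t^se^{(s-r)B}\ee\,\sigma_r\big(e^{(r-t)B}z\big)dW_r .
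\]

\begin{theorem}\label{t2}
Let the fields be of Kolmogorov type, let Assumptions \ref{aH}--\ref{aR} hold, and fix $z\in\R^N$.
\begin{itemize}
\item[i)] Under $(\mathrm D_2)$, equation \eqref{spde} has at most one fundamental solution with pole $(t,z)$.
\item[ii)] Under $(\mathrm D_1)$, such a solution has, with probability one, a density which is continuous in $(s,\z)\in(t,T]\times\R^N$ and satisfies
\begin{equation}\label{gauss}
\mu^{-1}\Gamma_{1/\lambda}\big(s-t,\z-\gamma_s^{t,z}\big)\le\pG(t,z;s,\z)\le\mu\,\Gamma_\lambda\big(s-t,\z-\gamma_s^{t,z}\big)
\end{equation}
for all $s\in(t,T]$ and $\z\in\R^N$. Here $\mu$ is a finite random variable, and $\lambda$ is a constant depending only on $T,B,\ee,n,M,m$ and $\omega$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Section 2]{PP}, $\lambda$ is random and the Gaussian kernels are composed with a stochastic flow. On the other hand, the bounds there are uniform in the pole and include two derivatives in the velocity. In \eqref{gauss}, $\mu$ may depend on the pole. We make no claim about derivatives or about the backward filtering SPDE. We also leave open whether $(\mathrm D_1)$ gives a pathwise continuous density for fields which are not of Kolmogorov type.
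\end{remark}

In Sections \ref{s4} and \ref{s5} we replace $\omega(\rho)$ by $\omega(\rho)+\sqrt\rho$, so that $\omega(\rho)\ge\sqrt\rho$. By concavity, $\omega(R\rho)\le R\omega(\rho)$ for $R\ge1$. Since $\omega(\rho)\log(1/\rho)\le2\int_\rho^{\sqrt\rho}\omega(x)dx/x$, condition $(\mathrm D_1)$ implies
\begin{equation}\label{olog}
\omega(\rho)\log(1/\rho)\longrightarrow0\qquad\text{as }\rho\to0 .
\end{equation}

\section{The filtering problem}\label{s3}

Let $(Z,Y)$ be any solution of \eqref{sys} on $[t,T]$, weak or strong, with an arbitrary initial law. The Brownian motions $W^1$ and $W^2$ are independent, and $W^1$ has dimension $n$. We denote by $\F^Y_{t,s}$ the completion of $\sigma(Y_r,\ t\le r\le s)$.

\begin{assumption}[Coefficients of the system]\label{aF}
The functions $b,h,\bar\sigma,\hat\sigma,\theta$ are bounded and Borel, with $\hat\sigma\hat\sigma^*\ge mI$ and $\theta\theta^*\ge mI$ for some $m>0$. The function $\theta$ is continuous in $y$, uniformly in $s$. The functions $\bar\sigma$ and $\hat\sigma$ have modulus of continuity $\omega$ in $z$, uniformly in $(s,y)$.
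\end{assumption}

\subsection{Forward filtering SPDE}

Put
\[
\tilde h_s(\z)=\theta(s,Y_s)^{-1}h(s,\z,Y_s),\qquad \widetilde W_s=\int_t^s\theta(r,Y_r)^{-1}dY_r,
\]
\[
\varrho_s=\exp\Big(\int_t^s\tilde h_r(Z_r)\cdot d\widetilde W_r-\frac12\int_t^s|\tilde h_r(Z_r)|^2dr\Big).
\]
By Girsanov's theorem, $(\widetilde W,W^2)$ is a Brownian motion under the equivalent measure $dQ=\varrho_T^{-1}dP$. The \emph{forward filtering SPDE} is \eqref{spde} under $Q$, in the filtration $(\F^Y_{t,s})$, driven by $\widetilde W$. Its coefficients $a,\sigma,b,h$ are, in this order,
\[
(\bar\sigma\bar\sigma^*+\hat\sigma\hat\sigma^*)(s,\cdot,Y_s),\qquad\bar\sigma(s,\cdot,Y_s),\qquad b(s,\cdot,Y_s),\qquad\tilde h_s .
\]
They satisfy Assumptions \ref{aC} and \ref{aR}, with a multiple of $\omega$ as modulus.

\begin{theorem}\label{tfil}
Let Assumptions \ref{aH}, \ref{aF} and $(\mathrm D_2)$ hold. The unnormalized filter $u_s(\ph)=E^Q[\varrho_s\ph(Z_s)\mid\F^Y_{t,s}]$ solves the forward filtering SPDE. For every $s\in(t,T]$ it has almost surely a density $u_s(\z)$, and
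\begin{equation}\label{rep}
E\big[\ph(Z_s)\mid\F^Y_{t,s}\big]=\int_{\R^N}\hat u_s(\z)\ph(\z)d\z,\qquad \hat u_s=\frac{u_s}{u_s(1)},
\end{equation}
for every bounded Borel function $\ph$.

Suppose in addition that the fields are of Kolmogorov type and $Z_t=z$. Then $u$ is the unique fundamental solution with pole $(t,z)$. If $(\mathrm D_1)$ holds, both $u_s(\z)$ and the filtering density $\hat u_s(\z)$ are continuous on $(t,T]\times\R^N$ and satisfy \eqref{gauss}, with probability one.
\end{theorem}

\begin{proof}
The derivation of the equation is the usual one \cite{RL}; we check that it needs no smoothness. Under $Q$ we have $dY=\theta\,d\widetilde W$, and this equation has uniqueness in law \cite[Chapter 7]{SV}. Hence \cite[Section III.4]{JS} every bounded $\F^Y_{t,T}$-measurable variable $G$ can be written as
\[
G=E^Q[G\mid Y_t]+\int_t^TH_r\cdot d\widetilde W_r,
\]
with $H$ square integrable and predictable for the observation filtration. The integral is a martingale in the full filtration $(\F_s)$ too, so $E^Q[G\mid\F_s]$ is $\F^Y_{t,s}$-measurable. It follows that we may condition on $\F^Y_{t,T}$ in the definition of $u_s$.

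Define $u$ by a regular conditional law of the path $(Z,\varrho)$ given $\F^Y_{t,T}$. Since $E^Q\sup_s\varrho_s^2<\infty$, it is weakly continuous, with positive mass bounded in $L^2$. For $\ph\in C_c^\infty$, It\^o's formula gives
\[
d(\varrho_s\ph(Z_s))=\varrho_s(\X_0+\mathcal A_s)\ph(Z_s)ds+\varrho_s\mathcal G_s\ph(Z_s)\cdot d\widetilde W_s+\varrho_s\X_i\ph(Z_s)(\hat\sigma\,dW^2_s)^i .
\]
Multiply the integrated identity by $G$ and take expectations. The last term contributes zero. The middle one contributes
\[
E^Q\int_t^sH_r\cdot u_r(\mathcal G_r\ph)dr=E^Q\Big[G\int_t^su_r(\mathcal G_r\ph)\cdot d\widetilde W_r\Big].
\]
Thus $u$ is a solution in the sense of Definition \ref{dsol}. Theorem \ref{t1} and Bayes' formula give \eqref{rep}. The remaining claims follow from Theorem \ref{t2}, because $s\mapsto u_s(1)$ is positive and continuous on $[t,T]$.
\end{proof}

\subsection{Optimality of the conditions}

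Consider the following case of \eqref{kin} on $[0,1]$, started from the origin:
\begin{equation}\label{ex}
dX_s=V_sds,\qquad dV_s=\sigma_s(V_s)dW^1_s+\sqrt{1-\sigma_s(V_s)^2}\,dW^2_s,\qquad Y=W^1 .
\end{equation}

\begin{theorem}\label{topt}
Let $\omega$ be a modulus. In each of the following cases there is a deterministic function $\sigma$, with $|\sigma|\le1/2$, such that \eqref{ex} has a unique strong solution, satisfies Assumption \ref{aF} with modulus $\omega$, and has the stated property.
\begin{itemize}
\item[i)] If $(\mathrm D_2)$ fails, the conditional law of $(X_1,V_1)$ given $\F^Y_{0,1}$ is almost surely singular with respect to Lebesgue measure.
\item[ii)] If $(\mathrm D_1)$ fails, then almost surely this conditional law is not dominated by any multiple of any non-degenerate Gaussian measure.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{t1}}\label{s4}

Fix $\chi_0\in C_c^\infty((t,T]\times\R^N)$ with $0\le\chi_0\le1$, and a closed ball $\mathsf K$ containing the unit neighbourhood of its spatial support. Choose $\nu$ so that the fields $\X_I$ with $|I|\le\nu$ span $\R^N$ on a neighbourhood of $\mathsf K$. From now on $I,J,L$ are words of weight at most $\nu$. Set
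\[
\chi=\chi_0^{4\nu N+2},\qquad \tilde u_r=\chi(r,\cdot)u_r,\qquad \tilde u_r=0\ \text{ for }r\le t .
\]
It is enough to prove that $\tilde u_s\in L^2(\R^N)$ almost surely. In this section constants may depend on $\chi_0$ and on $\sup_rE[u_r(1)^2]$, but not on $s\le T$, $\z\in\mathsf K$ or $\ell\in(0,\ell_0]$. The number $\ell_0$ is small; in particular $\chi$ vanishes before time $t+\ell_0^2$.

\subsection{Change of variables}

By the Jacobi identity and the spanning property, near $\mathsf K$ we have
\begin{equation}\label{br}
[\X_I,\X_J]=\sum_{|L|\le|I|+|J|}c_{IJ}^L\X_L,\qquad[\X_0,\X_J]=\sum_{|L|\le|J|+2}c_J^L\X_L,
\end{equation}
with smooth coefficients. Let $\cB(\z,\ell)$ be the set of points reached from $\z$ at time $1$ by curves with velocity $\sum_Ic_I(\cdot)\ell^{|I|}\X_I$, where $\|\sum_Ic_I^2\|_\infty<1$. These sets are the balls of a metric. The ball $\cB(\z,\ell)$ lies between Euclidean balls of radii $c\ell^\nu$ and $C\ell$. Let $\bB_r$ be the Euclidean ball of radius $r$ about the origin. We use the scaling theorem of \cite{NSW}, in the form given by Street \cite{St}.

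\begin{theorem}[\cite{NSW,St}]\label{tnsw}
Suppose that the $\X_I$ span $\R^N$ and satisfy the first relation in \eqref{br} on an open set. Then the following hold uniformly for $\z$ in a compact subset and $\ell$ small. We have $|\cB(\z,2\ell)|\le C|\cB(\z,\ell)|$. There is a diffeomorphism $\Phi$ from $\bB_1$ onto an open set, with $\Phi(0)=\z$, such that
\[
\cB(\z,c\ell)\subset\Phi(\bB_1)\subset\cB(\z,\ell),\qquad c\le \mathcal J:=\frac{|\det D\Phi|}{|\cB(\z,\ell)|}\le C .
\]
The pull-backs $\Phi^*(\ell^{|I|}\X_I)$ are bounded in every $C^k(\bB_1)$. They span uniformly, in the sense that at each point some $N$ of them have determinant at least $c$ in absolute value.
\end{theorem}

In particular, the coordinate fields on $\bB_1$ are combinations of these pull-backs with uniformly smooth coefficients. Hence $\Phi$ is bounded in every $C^k$. So is $\log\mathcal J$, because $\Y\log\mathcal J=\ell^{|I|}(\operatorname{div}\X_I)\circ\Phi-\operatorname{div}\Y$ for $\Y=\Phi^*(\ell^{|I|}\X_I)$. Pulling back curves shows that $\cB(\z,\kappa\ell)\subset\Phi(\bB_{C\kappa})$ for small $\kappa$.

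We let the chart move with the drift. For $|\rho|\le1$, put
\[
\Psi_\rho=e^{\ell^2\rho\X_0}\circ\Phi,\qquad\Y_I(\rho)=\Psi_\rho^*(\ell^{|I|}\X_I).
\]
By \eqref{br},
\[
\partial_\rho\Y_J=\Psi_\rho^*\big(\ell^{|J|+2}[\X_0,\X_J]\big)=\sum_{|L|\le|J|+2}\ell^{|J|+2-|L|}(c_J^L\circ\Psi_\rho)\Y_L .
\]
This is a linear system with uniformly smooth coefficients. So the $\Y_I$ are uniformly smooth in $(\rho,y)$ and span uniformly. Each of them arises from one of $\Y_1,\dots,\Y_d$ by fewer than $\nu$ applications of the operations $[\Y_i,\cdot\,]$ and $\partial_\rho$. Uniform spanning also gives
\begin{equation}\label{move}
\Psi_\rho(\bB_1)\subset\cB\big(e^{\ell^2\rho\X_0}\z,C_0\ell\big),\qquad \big|\cB\big(e^{\ell^2\rho\X_0}\z,\ell\big)\big|\asymp|\cB(\z,\ell)| .
\end{equation}
The second relation follows from the first, used with both signs of $\rho$.

\subsection{The frozen equation}

Multiply $\Y_1,\dots,\Y_d$ by a cutoff equal to $1$ on $\bB_{3/4}$, so that they are defined on $\R^N$. Let $P_i=\Y_i^*=-\Y_i-\operatorname{div}\Y_i$. For predictable $a,\sigma$ which are \emph{independent of $y$} and satisfy Assumption \ref{aC}, consider the equation for distributions
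\begin{equation}\label{fro}
dv=\big(\tfrac12a^{ij}P_iP_jv+f\big)d\rho+\big(\sigma^{ik}P_iv+g^k\big)dW^k,\qquad\rho\in[-1,0].
\end{equation}
Let $\Lambda=(1-\Delta)^{1/2}$, let $\|\cdot\|_\alpha$ be the norm of $H^\alpha(\R^N)$, and put $\tn{v}_\alpha^2=E\int_{-1}^0\|v_\rho\|_\alpha^2d\rho$.

\begin{lemma}\label{lfro}
Let $\alpha\in\R$ and $k\in\mathbb N$.
\begin{itemize}
\item[i)] For predictable $f,g$ with finite norms $\tn{\cdot}_\alpha$, there is a solution with $v_{-1}=0$ and
\[
\sup_\rho E\|v_\rho\|_\alpha^2\le C\big(\tn f_\alpha^2+\tn g_\alpha^2\big).
\]
\item[ii)] If $v$ solves \eqref{fro} in $\bB_{3/4}$ with $f=g=0$, then
\[
\sup_{\rho\ge-1/2}E\|v_\rho\|^2_{C^k(\bB_{1/2})}\le C\tn v_\alpha^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=S_\rho$ be a pseudodifferential operator in $y$, smooth in $\rho$. We have
\[
SP_iP_j=P_iP_jS+P_i[S,P_j]+P_j[S,P_i]+[[S,P_i],P_j].
\]
Since $P_i^*+P_i$ is a smooth function and $a-\sigma\sigma^*\ge mI$, It\^o's formula shows that, for $f=g=0$, the drift of $\|Sv\|_0^2$ is at most
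\begin{equation}\label{en0}
-\frac m2\sum_i\|P_iSv\|_0^2+C\Big(\|Sv\|_0^2+\sum_i\|[S,P_i]v\|_0^2+|(Sv,\dot Sv)|+\sum_{i,j}|(Sv,[[S,P_i],P_j]v)|\Big).
\end{equation}
Here and below the computation is made with a Friedrichs mollifier $J_\eps$ inserted. The operators $J_\eps$ and $[J_\eps,P_i]$ are bounded families of order zero, so all estimates pass to the limit.

For i), take $S=\Lambda^\alpha$. The terms containing $f,g$ are handled by Young's inequality, and Gronwall's lemma gives the estimate. It is unaffected if $\eps\Delta v$ is added to the drift. The equation is then uniformly parabolic, hence solvable \cite{RL}, and a weak limit as $\eps\to0$ is the required solution.

For ii), normalize $\tn v_\alpha=1$. Write $w\in\HH^\beta$ if $\tn{\psi w}_\beta\le C_\psi$ for every cutoff $\psi\in C_c^\infty((-1,0]\times\bB_{3/4})$, with uniform constants. We prove that, for every $\alpha$, $v\in\HH^\alpha$ implies $v\in\HH^{\alpha+8^{-\nu}}$.

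Assume $v\in\HH^\alpha$. If $S$ has order $\alpha+\beta$ with $\beta\ge0$, and $S=S\psi$ for a cutoff $\psi$, then \eqref{en0} yields
\begin{equation}\label{en1}
\sup_\rho E\|Sv\|_0^2+\sum_i\tn{SP_iv}_0^2\le C\Big(1+\tn{Sv}_\beta^2+\sum_i\tn{[S,P_i]v}_0^2\Big).
\end{equation}
The choice $S=\Lambda^\alpha\psi$ gives $P_iv\in\HH^\alpha$ and $\sup_\rho E\|\psi v\|_\alpha^2\le C$.

For $\beta\in(0,1]$, call a vector field $\Y$ \emph{$\beta$-good} if $\Y v\in\HH^{\alpha-1+\beta}$. The fields $\Y_i$ are $1$-good. Let $\Y$ be $\beta$-good.

\emph{Step 1: $\Y'=[\Y_i,\Y]$ is $\beta/2$-good.} The operator $R=\psi\Lambda^{2\alpha-2+\beta}\psi\Y'$ has order $2\alpha-1+\beta$, and
\[
\|\psi\Y'v\|^2_{\alpha-1+\beta/2}=(\Y'v,Rv)=(\Y v,P_iRv)-(\Y_iv,\Y^*Rv).
\]
Commuting $R$ to the left gives $P_iRv\in\HH^{1-\alpha-\beta}$ and $\Y^*Rv\in\HH^{-\alpha}$. So both terms have bounded integral in $d\rho\,dP$.

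\emph{Step 2: $\dot\Y=\partial_\rho\Y$ is $\beta/8$-good.} Let $\gamma=\beta/4$ and $S=\Lambda^{\alpha-1+\gamma}\psi\Y$, of order $\alpha+\gamma$. Then $\tn{Sv}_\gamma\le C$. Since $[\Y,P_i]-[\Y_i,\Y]$ is a function, Step 1 gives $\tn{[S,P_i]v}_0\le C$. By \eqref{en1} and Step 1,
\begin{equation}\label{en2}
\Y P_iv,\ P_i^*\Y v\in\HH^{\alpha-1+\gamma},\qquad\sup_\rho E\|\psi\Y v\|_{\alpha-1+\gamma}^2\le C .
\end{equation}
Now let $R=\psi\Lambda^{2\alpha-2+\gamma}\psi\dot\Y$, so that $(\dot\Y v,Rv)=\|\psi\dot\Y v\|^2_{\alpha-1+\gamma/2}$. By It\^o's formula, the expectation of $(\Y v,Rv)$ at $\rho=0$ is the integral in $d\rho\,dP$ of
\[
(\dot\Y v,Rv)+(\Y v,\dot Rv)+(\sigma\sigma^*)^{ij}(\Y P_iv,RP_jv)+\tfrac12a^{ij}\big[(\Y P_iP_jv,Rv)+(\Y v,RP_iP_jv)\big].
\]
The operators $R$, $\dot R$ and $[R,P_i]$ map $\HH^\alpha$ to $\HH^{1-\alpha-\gamma}$. So \eqref{en2} bounds the value at $\rho=0$ and the second and third terms. The last bracket equals
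\[
(\Y P_jv,P_i^*Rv)+(P_jv,[\Y,P_i]^*Rv)+(P_i^*\Y v,RP_jv)+(\Y v,[R,P_i]P_jv).
\]
The second of these terms is bounded because $[\Y,P_i]^*Rv\in\HH^{-\alpha}$ by Step 1. The other three are bounded by \eqref{en2}. This proves Step 2.

Thus every $\Y_I$ is $8^{-\nu}$-good. These fields span uniformly, so $v\in\HH^{\alpha+8^{-\nu}}$. Iteration, \eqref{en1} and Sobolev embedding give ii).
\end{proof}

\subsection{Decay of the oscillation}

Let $\cT(\z,\ell)$ be the set of $\ph\in C_c^\infty(\cB(\z,\ell))$ such that $\ph$, and each of its derivatives by at most $N+2$ of the fields $\ell^{|I|}\X_I$, is bounded by $|\cB(\z,\ell)|^{-1}$. For fixed $s$, define
\begin{align*}
\cE(\z,\ell)&=\inf_{\mathbf c\in L^2(\F_{s-\ell^2})}\ \sup_{s-\ell^2\le r\le s}\ \sup_{\ph\in\cT(\z,\ell)}\Big\|\tilde u_r\big(\ph\circ e^{(s-r)\X_0}\big)-\mathbf c\int\ph\,\Big\|_{L^2(\Omega)},\\
\cM(\z,\ell)^2&=\frac1{\ell^2|\cB(\z,\ell)|^2}\int_{s-\ell^2}^sE\Big[\tilde u_r\big(\cB(e^{(r-s)\X_0}\z,C_0\ell)\big)^2\Big]dr .
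\end{align*}
The first quantity measures the distance of $\tilde u$ from a constant density near $(s,\z)$. The second measures its size there.

\begin{lemma}\label{ldec}
There is $\kappa\in(0,1/2)$ such that, if $\ell_0$ is small enough,
\[
\cE(\z,\kappa\ell)\le\tfrac12\cE(\z,\ell)+C\omega(\ell)\big(\cM(\z,\ell)+1\big).
\]
\end{lemma}

\begin{proof}
Write $\cE,\cM$ for the values at $(\z,\ell)$. We may assume $s-\ell^2\ge t$, since otherwise $\tilde u$ vanishes up to time $s$. For $r=s+\ell^2\rho$ and $\psi\in C_c^\infty(\bB_1)$, put
\[
\bar u_\rho(\psi)=|\cB(\z,\ell)|^{-1}\tilde u_r(\psi\circ\Psi_\rho^{-1}).
\]
The function $\psi\circ\Psi_\rho^{-1}$ is annihilated by $\partial_r+\X_0$. Hence $\bar u$ solves \eqref{fro} in $\bB_{3/4}$, with the rescaled Brownian motion and with $a_r,\sigma_r$ evaluated at $\Psi_\rho(0)$. The free terms satisfy
\[
|f(\psi)|+|g(\psi)|\le C\|\psi\|_{C^2}\Big(\omega(\ell)\bar u_\rho(\bB_1)+\frac{\ell}{|\cB(\z,\ell)|}\int_{\Psi_\rho(\bB_1)}\chi_0^{4\nu N}du_r\Big).
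\]
The last term accounts for $b$, $h$ and the derivatives of $\chi$. Distinguishing whether or not $\chi_0\ge\ell^{1/4}$, we get $\chi_0^{4\nu N}\le\ell^{-1/2}\chi+\ell^{\nu N}$. Also $\ell^{\nu N}\le C|\cB(\z,\ell)|$. After multiplying $f,g$ by a cutoff $\psi_1\in C_c^\infty(\bB_1)$ equal to $1$ on $\bB_{3/4}$, we therefore have
\[
\tn f_{-N-2}+\tn g_{-N-2}\le C\omega(\ell)(\cM+1).
\]

Take $\cE'>\cE$ and $\mathbf c$ for which the supremum defining $\cE$ is less than $\cE'$. Then
\[
\|(\bar u_\rho-\mathbf c\mathcal J)(\psi)\|_{L^2(\Omega)}\le C\cE'\|\psi\|_{C^{N+2}} .
\]
A fixed non-negative $\psi$ gives $\|\mathbf c\|_{L^2(\Omega)}\le C(\cE'+\cM)$. The functions $\psi_1(y)e^{i\xi\cdot y}$ give $\tn{\psi_1(\bar u-\mathbf c\mathcal J)}_{-2N-2}\le C\cE'$. On $\bB_{3/4}$ we have
\[
P_i\mathcal J=-\ell\mathcal J\,\operatorname{div}\big((e^{\ell^2\rho\X_0})^*\X_i\big)\circ\Phi,
\]
which is $O(\ell)$ in every $C^k$. So the adapted process $\bar u-\mathbf c\mathcal J$ solves \eqref{fro} in $\bB_{3/4}$ with free terms of norm at most $C\delta$, where
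\[
\delta=\omega(\ell)(\cM+1)+\ell\cE' .
\]

Let $v'$ be the solution with these free terms given by Lemma \ref{lfro} i). Then $E\|v'_\rho\|^2_{-N-2}\le C\delta^2$. Write $\psi_1(\bar u-\mathbf c\mathcal J)-v'=\mathcal Jw$. Lemma \ref{lfro} ii) applies to $\mathcal Jw$ and bounds $w_\rho$ in $L^2(\Omega;C^2(\bB_{1/2}))$ by $C(\cE'+\delta)$ for $\rho\ge-1/2$. Using the equation for the increment in time, we deduce
\[
\|w_\rho(y)-w_{-\kappa^2}(0)\|_{L^2(\Omega)}\le C\kappa(\cE'+\delta),\qquad-\kappa^2\le\rho\le0,\quad \Phi(y)\in\cB(\z,\kappa\ell).
\]
The variable $\mathbf c'=\mathbf c+w_{-\kappa^2}(0)$ is $\F_{s-\kappa^2\ell^2}$-measurable. For $\ph\in\cT(\z,\kappa\ell)$, the function $\psi=|\cB(\z,\ell)|\,\ph\circ\Phi$ satisfies $\int|\psi|\mathcal J\le1$ and $\|\psi\|_{N+2}\le C_\kappa$. Moreover,
\[
\tilde u_r\big(\ph\circ e^{(s-r)\X_0}\big)-\mathbf c'\int\ph=v'_\rho(\psi)+\int\psi\,\mathcal J\,\big(w_\rho-w_{-\kappa^2}(0)\big)dy .
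\]
Hence $\cE(\z,\kappa\ell)\le C\kappa\cE'+C_\kappa\delta$. Choose first $\kappa$ and then $\ell_0$ small, and let $\cE'\downarrow\cE$.
\end{proof}

\subsection{Summation over the scales}

Let $\ell_k=\kappa^k\ell_0$. Since $\cE(\z,\ell_0)\le C$, Lemma \ref{ldec} gives
\begin{equation}\label{Ek}
\cE(\z,\ell_k)\le\cE_k(\z):=C2^{-k}+C\sum_{l<k}2^{l-k}\omega(\ell_l)\big(\cM(\z,\ell_l)+1\big).
\end{equation}
For each $k$, take a maximal $c\ell_k$-separated set $\{\z_j\}$ in $\mathsf K$, for the metric whose balls are the $\cB$. Transport a fixed bump function by the charts of Theorem \ref{tnsw} and normalize. This produces non-negative functions $\ph^k_j$ with the following properties. Their sum is at most $1$, and equals $1$ on $\mathsf K$. They are supported in the balls $\cB_j=\cB(\z_j,\ell_k/10)$, which have bounded overlap. Their derivatives along the fields $\ell_k^{|I|}\X_I$ are uniformly bounded, and $\int\ph_j^k\ge c|\cB_j|$. Put
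\[
V_k(s)=\sum_j\frac{\tilde u_s(\ph^k_j)^2}{\int\ph^k_j},\qquad\mathcal V_k=\sup_{s\le T}EV_k(s)<\infty .
\]
By \eqref{move}, doubling and the change of variable $\z\mapsto e^{(r-s)\X_0}\z$,
\begin{equation}\label{Mk}
\int_{\mathsf K}\cM(\z,\ell_k)^2d\z\le C\mathcal V_k .
\end{equation}

We next show that $V_{k+1}-V_k$ is quadratic in the oscillation. In this paragraph there is no summation convention. Write $\ph_j=\ph^k_j$, $\psi_i=\ph_i^{k+1}$ and $m_{ij}=\int\ph_j\psi_i$, and set
\[
\alpha_j=\frac{\tilde u_s(\ph_j)}{\int\ph_j},\quad\beta_i=\frac{\tilde u_s(\psi_i)}{\int\psi_i},\quad r_{ij}=\tilde u_s(\ph_j\psi_i)-\alpha_jm_{ij},\quad r'_{ij}=\tilde u_s(\ph_j\psi_i)-\beta_im_{ij}.
\]
Both partitions have sum $1$ on the unit neighbourhood of the support of $\tilde u_s$. Thus $\sum_ir_{ij}=0$ and $\sum_jr'_{ij}=0$. Since $(\beta_i-\alpha_j)m_{ij}=r_{ij}-r'_{ij}$, we obtain
\begin{align*}
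V_{k+1}(s)-V_k(s)&=\sum_{i,j}(\beta_i-\alpha_j)\tilde u_s(\ph_j\psi_i)
=\sum_{i,j}(\beta_i-\alpha_j)r_{ij}+\sum_{i,j}\alpha_j(r_{ij}-r'_{ij})\\
&=\sum_{i,j}(\beta_i-\alpha_j)(r_{ij}+r'_{ij}).
\end{align*}
Only pairs with $m_{ij}\ne0$ and $\cB_j\subset\mathsf K$ contribute, and each $j$ belongs to boundedly many of them. For such a pair and any $\z\in\cB_j$, the functions $\ph_j$, $\psi_i$ and $\ph_j\psi_i$ belong to $C|\cB_j|\,\cT(\z,\ell_k)$. The quantities $\beta_i-\alpha_j$, $r_{ij}$ and $r'_{ij}$ do not change when a constant density is subtracted from $\tilde u_s$. Therefore
\[
E\big|(\beta_i-\alpha_j)(r_{ij}+r'_{ij})\big|\le C|\cB_j|\,\cE_k(\z)^2,\qquad\z\in\cB_j .
\]
Averaging over $\z$ and summing, we get $EV_{k+1}(s)-EV_k(s)\le C\int_{\mathsf K}\cE_k^2$.

By \eqref{Ek}, \eqref{Mk} and the Cauchy--Schwarz inequality, it follows that
\[
\mathcal V_{k+1}\le C+C\sum_{l<k}\omega(\ell_l)^2(\mathcal V_l+1).
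\]
Condition $(\mathrm D_2)$ says that $\sum_l\omega(\ell_l)^2<\infty$. The discrete Gronwall lemma gives $\sup_k\mathcal V_k<\infty$, so $\liminf_kV_k(s)<\infty$ almost surely. The functions $\sum_j\alpha_j\ph_j^k$ converge weakly to $\tilde u_s$, and their squared $L^2$ norms are at most $V_k(s)$. Hence $\tilde u_s\in L^2$. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $u$ be a fundamental solution with pole $(t,z)$. In this section $c,C$ are positive constants depending only on $T,B,\ee,n,M,m,\omega$, and $\langle y\rangle=(1+|y|^2)^{1/2}$.

\subsection{Change of variables and mollification}

Fix $\ell$ with $0<\ell^2\le T-t$, and let $\mathcal D_\tau=e^{-\tau B}\mathcal C(\tau)e^{-\tau B^*}$. We use the time $r\in[0,1]$, which corresponds to $t+\ell^2r$, and the space variable $\mathcal D_{\ell^2}^{-1/2}(e^{-\ell^2rB}\z-z)$. We keep the names $u,a,\sigma,b,h,W$ for the transformed objects. Put
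\[
\ee_r=\ell\,\mathcal D_{\ell^2}^{-1/2}e^{-\ell^2rB}\ee,\qquad\nabla=\ee_r^*D,\qquad Q_{r,s}=\int_r^s\ee_\rho\ee_\rho^*d\rho,\qquad\omega_\ell(\rho)=\omega(\ell\rho),
\]
where $D$ is the full gradient. Then $Q_{0,1}=I$, $u_0=\delta_0$ and
\begin{equation}\label{nor}
du_r(\ph)=u_r\big(\tfrac12a:\nabla^2\ph+b\cdot\nabla\ph\big)dr+u_r(\sigma^*\nabla\ph+h\ph)\cdot dW_r .
\end{equation}
Now $a,\sigma$ have modulus $C\omega_\ell$, and $|b|+|h|\le C\ell$. By truncation, \eqref{nor} extends to test functions in $C_b^{1,2}$, with the additional term $u_r(\partial_r\ph)dr$.

From now on $\tau=s-r$. For $0\le r\le\rho\le s\le3$ and $\tau>0$, we have, uniformly in $\ell$,
\begin{equation}\label{geo}
\ee_\rho\ee_\rho^*\le C\tau^{-1}Q_{r,s},\qquad c\tau^{2N-1}I\le Q_{r,s}\le C\tau I .
\end{equation}
Indeed, by the Cayley--Hamilton theorem $g(\rho)=\ee_\rho^*\xi$ solves a monic linear ODE of order $N$ with bounded constant coefficients. So does $g(r+\tau\,\cdot)$. By compactness,
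\[
\tau^{-1}\int_r^s|g|^2\asymp\sum_{j<N}\tau^{2j}|g^{(j)}(\rho)|^2,\qquad\rho\in[r,s].
\]
Applied to $[0,1]$ and $[0,3]$, this gives $\sum_{j<N}|g^{(j)}|^2\asymp|\xi|^2$ on $[0,3]$. Both parts of \eqref{geo} follow.

Let $\eps=m/2$ and $A=a-\eps I$, so that $A-\sigma\sigma^*\ge\eps I$. Let $K=K_{r,s}$ be the centred Gaussian density with covariance $\eps Q_{r,s}$, and define
\[
w=w_r^s=K_{r,s}*u_r,\qquad 0\le r\le1,\quad r<s\le3 .
\]
Note that $w_r^{s'}=K_{s,s'}*w^s_r$ for $s'>s$. Since $\partial_rK=-\frac\eps2\nabla\cdot\nabla K$, equation \eqref{nor} gives, for fixed $s$,
\begin{equation}\label{weq}
dw=\tfrac12\nabla\cdot(A\nabla w+F)dr-(\sigma^*\nabla w+S)\cdot dW_r,
\end{equation}
where
\begin{align*}
F(\z)&=\int\big[(a(y)-a(\z))\nabla K(\z-y)-2b(y)K(\z-y)\big]u_r(dy),\\
S(\z)&=\int\big[(\sigma(y)-\sigma(\z))^*\nabla K(\z-y)-h(y)K(\z-y)\big]u_r(dy).
\end{align*}
The sums $A\nabla w+F$ and $\sigma^*\nabla w+S$ are smooth in $\z$.

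Put $\nu=|(\eps Q_{r,s})^{-1/2}y|$. By \eqref{geo}, $|y|\le C\sqrt\tau\,\nu$, and at the point $y$
\[
|\nabla K|\le\frac{C\nu}{\sqrt\tau}K,\quad|DK|\le\frac{C\nu}{\tau^N}K,\quad|\partial_sK|\le\frac{C(1+\nu^2)}\tau K,\quad K=2^{N/2}e^{-\nu^2/4}K*K .
\]
The integrands in $F$ and $S$ are thus bounded by $C\tau^{-1/2}(1+\nu)\,\omega_\ell((1+\nu)\sqrt\tau)K$, evaluated at $\z-y$. In particular,
\begin{equation}\label{com1}
|F|+|S|\le C\tau^{-1/2}\omega_\ell(\sqrt\tau)\,K*K*u_r .
\end{equation}
For a pointwise bound, let $R\ge1$ and put $\delta=e^{-R^2/16}$. On $\{\nu>R\}$ we have $(1+\nu)^2K\le C\delta^2K*K$. Splitting the integrals at $\nu=R$, we find that \emph{whenever $\|w_r^s\|_\infty\le1/\delta$},
\begin{equation}\label{com2}
\frac{|F|+|S|}{w+\delta}\le\frac{CR\,\omega_\ell(R\sqrt\tau)}{\sqrt\tau},\quad
\frac{|\nabla w|}{w+\delta}\le\frac{CR}{\sqrt\tau},\quad
\frac{|Dw|}{w+\delta}\le\frac{CR}{\tau^N},\quad
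\frac{|\partial_sw|}{w+\delta}\le\frac{CR^2}\tau .
\end{equation}

\subsection{Preliminary bounds and uniqueness}

The next lemma uses no continuity of the coefficients. It gives Gaussian bounds up to a power of $\tau$.

\begin{lemma}\label{lcr}
\begin{itemize}
\item[i)] For a suitable $c_0>0$, the process $U_r=u_r(e^{c_0|y|^2})$ is continuous, and
\[
P\big(\sup_rU_r\ge x\big)\le C/x,\qquad w^s_r(\z)\le CU_r\tau^{-N^2}e^{-c|\z|^2}.
\]
\item[ii)] There are constants $C_*,\rho_0>0$ and a random variable $\Theta\ge1$, with $E\Theta\le C$, such that
\[
w_r^{r+\rho}(\z)\ge\big(\rho\,e^{-|\z|^2}/\Theta\big)^{C_*},\qquad r\in[\tfrac12,1],\quad 0<\rho\le\rho_0,\quad\z\in\R^N .
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) If $C_1$ is large, $\ph_r(y)=\exp(e^{-C_1r}\langle y\rangle^2)$ satisfies $(\partial_r+\frac12a:\nabla^2+b\cdot\nabla)\ph\le0$. So does $g(\ph)$ for $g$ smooth, concave, non-decreasing and eventually constant. Let $g\ge0$ increase to the identity. Each process $u_r(g(\ph_r))$ is a non-negative supermartingale, so $P(\sup_ru_r(\ph_r)>x)\le e/x$. Take $c_0=e^{-C_1}/2$. Then $U$ is continuous by uniform integrability. The bound on $w$ follows from $K(y)\le C\tau^{-N^2}e^{-c|y|^2}$.

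ii) The mass $u_r(1)$ is a stochastic exponential, so $w>0$. Fix $(s,\z)$. Let a bar denote the average in $y$ for the probability measure $K(\z-y)u_r(dy)/w(\z)$, and put $L(y)=\nabla\log K(\z-y)$. Since $|\nabla^2K-LL^*K|\le C\tau^{-1}K$, we have $dw/w=\alpha\,dr+\beta\cdot dW$ with
\[
\alpha\ge\tfrac12\overline{AL\cdot L}-C\,\overline{|L|}-C/\tau,\qquad|\beta|^2\le\overline{|\sigma^*L|^2}+C\,\overline{|L|}+C .
\]
Choose $p>0$ with $(1+p)\sigma\sigma^*\le A-\frac\eps2I$. Then $-p\alpha+\frac12p(p+1)|\beta|^2\le C_2/\tau$, so $\tau^{C_2}w^{-p}$ is a non-negative supermartingale in $r$. Let $\Xi(s,\z)$ be its supremum. By the maximal inequality, $E\,\Xi(s,\z)^{1/2}\le Ce^{C|\z|^2}$ for $s\in[\frac12,2]$. Hence, for $C_3$ large,
\[
\Xi=\int_{1/2}^2\int e^{-C_3|y|^2}\Xi(s,y)^{1/2}dy\,ds
\]
has expectation at most $C$.

For $s\in[r+\rho/3,r+2\rho/3]$, Jensen's inequality gives $(w_r^{r+\rho})^{-p/2}\le K_{s,r+\rho}*(w_r^s)^{-p/2}$. If $\rho_0$ is small, then $K_{s,r+\rho}(\z-y)\le C\rho^{-N^2}e^{2C_3|\z|^2-C_3|y|^2}$. Averaging over $s$ gives $w_r^{r+\rho}(\z)^{-p/2}\le C\rho^{-C}e^{2C_3|\z|^2}\Xi$. Take $\Theta=1+C\Xi$.
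\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} i)]
Let $\chi=e^{\langle\z\rangle}$. By \eqref{weq} and coercivity, the drift of $\int\chi w^2$ is at most
\begin{equation}\label{l2}
C\int\chi\,\big(w^2+|F|^2+|S|^2\big).
\end{equation}
The integrals converge by Lemma \ref{lcr} i). Convolution with $K$ is uniformly bounded on $L^2(\chi)$. By \eqref{com1}, the drift is thus at most $C(1+\omega_\ell(\sqrt\tau)^2/\tau)\int\chi w^2$. The factor is integrable in $\tau$ by $(\mathrm D_2)$. Take $s=1$ and let $r\uparrow1$. Gronwall's and Fatou's lemmas show that $u_1$ has a density with $E\int\chi u_1^2\le C$, uniformly in $\ell$.

Now let $v$ be the difference of two fundamental solutions. Put $\mathcal N(\ell^2)=E\int\chi v_1^2$, computed in the variables associated with $\ell$. This function is bounded. We claim that, for $s=1$,
\begin{equation}\label{Nr}
E\int\chi\,(K*K*|v_r|)^2\le C\mathcal N(\ell^2r).
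\end{equation}
The variables associated with $\ell$ and with $\ell\sqrt r$ are related by $y=\Pi y'$, where $\Pi\Pi^*=Q_{0,r}\le I$. For $r\ge\frac12$ we have $|\det\Pi|\ge c$, and \eqref{Nr} follows. For $r<\frac12$ we have $Q_{0,r}=I-Q_{r,1}\le(1-c)I$, and Minkowski's inequality gives $\|K*K*|v_r|\|_{L^2(\chi)}\le C|v_r|(\chi^{1/2})$. Then \eqref{Nr} follows from the Cauchy--Schwarz inequality in $y'$, because $\int\chi(\Pi y')\chi(y')^{-1}dy'\le C$.

Apply \eqref{l2} to $K*v_r$, which vanishes at $r=0$, and use \eqref{com1} with $|v_r|$ in place of $u_r$. We obtain
\[
\mathcal N(x)\le C\int_0^x\frac{\omega(\sqrt\rho)^2}\rho\,\mathcal N(x-\rho)d\rho .
\]
The kernel is integrable and $\mathcal N$ is bounded, so $\mathcal N=0$.
\end{proof}

\subsection{A comparison lemma}

We compare two non-negative adapted fields $v^i=v^{i,s}_r(\z)$, $i=1,2$. They are smooth in $(s,\z)$ and jointly continuous together with these derivatives. For each $s$, they solve \eqref{weq} with their own free terms $F^i,S^i$.

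Fix $\delta,x>0$, $H\ge1$, $0\le\Lambda\le\sqrt H$ and $0<\tau_*<\tau_0\le4$ with $\tau_*\le\frac14$. Let $\eta$ be a non-decreasing, locally Lipschitz function on $(0,\tau_0]$ with $\eta(\tau)\ge\tau/H$. Given a stopping time $\vartheta\le1$, set
\[
\mathcal O=\big\{(r,s,\z):\ 0\le r\le\vartheta,\ \tfrac12\le s\le2,\ \tau_*\le s-r\le\tau_0\big\},\qquad f=\log\frac{v^1+\delta}{v^2+\delta}.
\]

\begin{lemma}\label{lcomp}
Let $q=(N+1)(N+2)$. There are constants $\eta_0,C>0$, independent of the parameters just listed, with the following property. Suppose that $\eta(\tau_0)\le\eta_0$ and that on $\mathcal O$:
\begin{itemize}
\item[a)] $|F^i|+|S^i|\le\tau^{-1/2}\eta(\tau)(v^i+\delta)$;
\item[b)] $|Dv^i|+|\partial_sv^i|\le H\tau^{-N}(v^i+\delta)$ and $|\nabla v^2|\le\Lambda(v^2+\delta)$;
\item[c)] $|f|\le x$ if $r=0$, or $\tau\ge\tau_0/2$, or $|\z|\ge H/\tau$.
\end{itemize}
Then, outside an event of probability at most $C(H/\tau_0)^qe^{-x/\eta(\tau_0)}$,
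\[
\sup_{\mathcal O}|f|\le2x+C\int_0^{\tau_0}\eta(\tau)\big(\tau^{-1}+\Lambda^2\big)d\tau .
\]
\end{lemma}

\begin{proof}
We bound $f$; the proof for $-f$ is the same. Let $g_i=\log(v^i+\delta)$, $F_i=F^i/(v^i+\delta)$ and $S_i=S^i/(v^i+\delta)$. By It\^o's formula,
\[
dg_i=\big[\tfrac12\nabla\cdot(A\nabla g_i+F_i)+G_i\big]dr-(\sigma^*\nabla g_i+S_i)\cdot dW,
\]
where $2G_i=(A\nabla g_i+F_i)\cdot\nabla g_i-|\sigma^*\nabla g_i+S_i|^2$. Since $\nabla g_1=\nabla f+\nabla g_2$, a) and b) give
\[
|G_1-G_2|\le C\big(|\nabla f|^2+\Lambda|\nabla f|+\eta\tau^{-1/2}(|\nabla f|+\Lambda)+\eta^2\tau^{-1}\big).
\]
Let $\chi=\langle\z\rangle^{-N-1}$. For constant $p$, integration by parts shows that the drift of $\int\chi e^{pf}$ is the integral of $\chi e^{pf}$ times
\[
-\tfrac12(A\nabla f+F_1-F_2)\cdot\big(p^2\nabla f+p\nabla\log\chi\big)+p(G_1-G_2)+\tfrac12p^2|\sigma^*\nabla f+S_1-S_2|^2 .
\]
For $p=1/\eta(\tau)$ this is at most
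\[
-\Big(\frac\eps2-C\eta_0\Big)p^2|\nabla f|^2+C\big(\tau^{-1/2}+\Lambda\big)p|\nabla f|+C\big(\tau^{-1}+\Lambda^2\big).
\]
If $\eta_0$ is small, the last expression is at most $C_1(\tau^{-1}+\Lambda^2)$. Define
\[
\mathfrak m(\tau)=2x+(C_1+q)\int_\tau^{\tau_0}\eta(\rho)(\rho^{-1}+\Lambda^2)d\rho,\qquad
\mathcal I_r^s=\tau^{-q}\int\chi\exp\Big(\frac{f-\mathfrak m(\tau)}{\eta(\tau)}\Big)d\z .
\]
By c), the subset of $\mathcal O$ where $f\ge\mathfrak m$ is compact. Let $\vartheta'$ be the smallest $r$ in this set, and $\vartheta'=\vartheta$ if it is empty. Before $\vartheta'$ we have $f<\mathfrak m$. Since $1/\eta(\tau)$ increases with $r$, differentiating this factor gives a non-positive term. The derivative of $\mathfrak m$ compensates the drift found above and the derivative of $\tau^{-q}$. Thus $\mathcal I^s$, started at $(s-\tau_0)^+$ and stopped at $\vartheta'\wedge(s-\tau_*)$, is a non-negative supermartingale. By c), its initial value is at most $C\tau_0^{-q}e^{-x/\eta(\tau_0)}$. Consequently
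\begin{equation}\label{Iup}
E\int_{1/2}^2\mathbf 1_{\{\tau_*\le s-\vartheta'\le\tau_0\}}\,\mathcal I^s_{\vartheta'}\,ds\le C\tau_0^{-q}e^{-x/\eta(\tau_0)} .
\end{equation}

Suppose that $f\ge\mathfrak m$ at a point $(\vartheta',s,\z)$ of $\mathcal O$. By c), $\tau<\tau_0/2$ and $|\z|<H/\tau$. Let $l=c\tau^{N+1}H^{-2}$ with $c$ small. Let $s'$ range over $[s,s+l]$ if $s\le\frac32$, and over $[s-l,s]$ otherwise, and let $|\z'-\z|\le l$. All the points $(\vartheta',s',\z')$ lie in $\mathcal O$, and $s'-\vartheta'\in[\tau/2,2\tau]$. On this set $f-\mathfrak m$ has Lipschitz constant at most $CH\tau^{-N}$, so
\[
f-\mathfrak m\ge-\frac\tau{2H}\ge-\eta(s'-\vartheta').
\]
The integral in \eqref{Iup} is then at least $c\tau^{-q}(\tau/H)^{N+1}l^{N+1}\ge cH^{-q}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Gaussian bounds at one time scale}

We assume $(\mathrm D_1)$ from now on.

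\begin{proposition}\label{pone}
Almost surely, $u_r$ has a density which is continuous on $[\frac12,1]\times\R^N$. For $L\ge1$, with probability at least $1-Ce^{-cL}$,
\begin{equation}\label{one}
e^{-L-C(1+|\z|^2)}\le u_r(\z)\le Ce^{L-c|\z|^2},\qquad r\in[\tfrac12,1],\ \z\in\R^N .
\end{equation}
The constants do not depend on $\ell$.
\end{proposition}

\begin{proof}
Let $R$ be large and $\delta=e^{-R^2/16}$. The norm $\|w_r^s\|_\infty$ is non-increasing in $s$. The process
\begin{equation}\label{Mr}
M_r=\big\|w_r^{(r+\tau_*)\vee\frac12}\big\|_\infty
\end{equation}
is continuous, with $M_0\le C$. Let $\vartheta$ be the first time at which $M_r\ge1/\delta$ or $U_r\ge\delta^{-1/4}$, and $\vartheta=1$ if there is none. Up to $\vartheta$, \eqref{com2} holds for $s\ge\frac12$ and $\tau\ge\tau_*$.

Let $\beta\in(0,1)$, $\tau_0\le\frac14$ and $\rho=\beta\tau_0$. We apply Lemma \ref{lcomp} to $v^1=w^s$ and $v^2=w^{s+\rho}$, with
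\[
\eta(\tau)=CR\,\omega(R\sqrt\tau),\qquad H=\Lambda^2=CR^2/\rho,\qquad x=CR^2\beta .
\]
Conditions a) and b) follow from \eqref{com2} and the concavity of $\omega$. In c), the case $r=0$ does not occur. The bound on $\partial_sw$ gives $|f|\le x$ for all $\tau\ge\tau_0/2$, including $\tau>\tau_0$. For $|\z|\ge H/\tau$, Lemma \ref{lcr} i) gives $v^i\le\beta\delta$, so again $|f|\le x$. Provided that $\eta(\tau_0)\le\eta_0$, we conclude that for $r\le\vartheta$, $s\in[\frac12,2]$ and $\tau\ge\tau_*$,
\begin{equation}\label{Del}
\Big|\log\frac{w^s_r+\delta}{w_r^{s+\rho}+\delta}\Big|\le\Delta:=CR^2\Big(\beta+\frac{\eta(\tau_0)}\beta\Big)+CR\int_0^{R\sqrt{\tau_0}}\frac{\omega(y)}y\,dy,
\end{equation}
outside an event of probability at most
\begin{equation}\label{exc}
C\big(R^2\beta^{-1}\tau_0^{-2}\big)^q\exp\big(-R^2\beta/\eta(\tau_0)\big).
\end{equation}

\emph{Step 1: removal of the stopping time.} Fix $\beta$, take $\tau_0=\delta^\beta$ and let $R\to\infty$. By \eqref{olog}, $\eta(\tau_0)=o(1/R)$. Hence $\Delta\le C\beta R^2+o(R^2)$, and \eqref{exc} is eventually less than $\delta$. Choose $\beta$ so small that, for all $R$ larger than some $R_0$,
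\[
e^\Delta\le\delta^{-1/8},\qquad C\rho^{-N^2}\le\delta^{-1/8},\qquad\rho^{C_*}\ge\delta^{1/8},\qquad\rho\le\rho_0 .
\]
Then \eqref{Del} and Lemma \ref{lcr} i) give
\begin{equation}\label{up}
w_r^s(\z)\le\delta^{-1/2}e^{-c|\z|^2}+\delta^{7/8}
\end{equation}
up to time $\vartheta$. In particular $M_\vartheta<1/\delta$. If also $\sup_rU_r<\delta^{-1/4}$, then $\vartheta=1$. Letting $\tau_*\downarrow0$, we obtain an event $\Omega_R$ of probability at least $1-C\delta^{1/4}$. On it, $\vartheta=1$ for every $\tau_*$, and \eqref{Del} and \eqref{up} hold for all $r\le1$ and $s\in[\frac12,2]$ with $s>r$.

\emph{Step 2: continuity.} Keep $R$ fixed, take any $\beta$, and let $\tau_0\to0$. By \eqref{olog}, the bound \eqref{exc} tends to zero, while $\Delta\to CR^2\beta$. These bounds do not depend on $\tau_*$. So, almost surely on $\Omega_R$, for every $\eps'>0$ there is $\rho>0$ such that
\[
|w_r^{r+\tau}-w_r^{r+\tau+\rho}|\le\eps'\qquad\text{for all }r\in[\tfrac12,1],\ \tau\in(0,1].
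\]
By \eqref{com2}, $w_r^{r+\tau+\rho}$ converges uniformly as $\tau\downarrow0$. Therefore $w_r^{r+\tau}$ is uniformly Cauchy on $[\frac12,1]\times\R^N$. Its limit is a continuous density of $u_r$. Since $P(\Omega_R)\to1$, this holds almost surely.

\emph{Step 3: the bounds.} Return to the parameters of Step 1 and let $s\downarrow r$. With probability at least $1-C\delta^c$, both $\Omega_R$ and $\Theta^{C_*}\le\delta^{-1/8}$ occur. Then \eqref{Del}, \eqref{up} and Lemma \ref{lcr} ii) give
\[
\delta^{1/2}e^{-C_*|\z|^2}-\delta\le u_r(\z)\le\delta^{-1/2}e^{-c|\z|^2}+\delta^{1/2},\qquad r\in[\tfrac12,1],\ \z\in\R^N .
\]
We may assume that $L$ is large. With probability at least $1-Ce^{-cL}$, the last display holds for $\delta=e^{-k}$ and all integers $k\ge L$. Take $k=\lceil L+2+2C_*|\z|^2\rceil$ on the left and $k=\lceil L+c|\z|^2\rceil$ on the right to obtain \eqref{one}.
\end{proof}

\subsection{Small times}

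We now take $\ell^2=2^{-j}(T-t)$, $j\ge0$. The corresponding intervals $r\in[\frac12,1]$ cover $(t,T]$. Put $a_r^\circ=a_r(0)$ and $\sigma_r^\circ=\sigma_r(0)$. In the new variables, $\gamma^{t,z}$ becomes $\gamma_r=\int_0^r\ee_\rho\sigma^\circ_\rho dW_\rho$, and $\mathcal C(\ell^2r)$ becomes $Q_{0,r}\asymp I$. With $\nu=|\z-\gamma_r|$, estimate \eqref{gauss} therefore amounts to
\begin{equation}\label{goal}
\mu^{-1}e^{-C\nu^2}\le u_r(\z)\le\mu\,e^{-c\nu^2},\qquad r\in[\tfrac12,1],\ \z\in\R^N,
\end{equation}
with $\mu$ independent of $j$. For each single $j$, this follows from Proposition \ref{pone}. It remains to prove \eqref{goal} for all large $j$, with a constant $\mu$.

We compare $w$ with the solution of the frozen equation. Let $w^\circ$ be the Gaussian density with mean $\gamma_r$ and covariance
\[
\int_0^r\ee_\rho(a^\circ_\rho-\sigma_\rho^\circ\sigma_\rho^{\circ*})\ee_\rho^*d\rho+\eps Q_{r,s}.
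\]
For $s\in[\frac12,2]$ this matrix is comparable to $I$. We have $w^\circ=w$ at $r=0$, and $w^\circ$ solves \eqref{weq} with
\[
F^\circ=(a^\circ-a)\nabla w^\circ,\qquad S^\circ=(\sigma^\circ-\sigma)^*\nabla w^\circ .
\]

Let $R$ be an integer in $[R_0,\log j]$, with $R_0$ a large constant, and let $\delta=e^{-R^2/16}$. Let $\vartheta$ be the first time at which $M_r\ge1/\delta$, or $U_r\ge j^2$, or $|\gamma_r|\ge(\log j)^{3/4}$, with $M_r$ as in \eqref{Mr}. Again $\vartheta=1$ if there is none. We have $(1+\nu)^kw^\circ\le CR^k(w^\circ+\delta)$ for $k=1,2$, and $\omega(j\ell)\le C/j$ by \eqref{olog}. Before $\vartheta$ we have $|\z|\le j(1+\nu)$, and so
\[
|F^\circ|+|S^\circ|\le C\omega(j\ell)(1+\nu)^2w^\circ\le CR^2j^{-1}(w^\circ+\delta).
\]
For large $j$, Lemma \ref{lcomp} applies to $v^1=w$ and $v^2=w^\circ$ with
\[
\tau_0=4,\quad x=1,\quad H=j,\quad\Lambda=CR,\quad\eta(\tau)=CR\,\omega_\ell(R\sqrt\tau)+\sqrt{\tau/j}.
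\]
Indeed, $\eta(4)\le Cj^{-1/2}$. Conditions a) and b) follow from \eqref{com2} and the bounds just stated. For c), note that $\tau\ge2$ forces $r=0$, and that both fields are at most $\delta$ when $|\z|\ge j/2$. Thus, outside an event of probability at most $Cj^qe^{-c\sqrt j}$,
\[
\sup_{\mathcal O}|f|\le2+CR\int_0^{2R\ell}\frac{\omega(y)}y\,dy+CR^2j^{-1/2}\le R .
\]
In that case $M_\vartheta\le Ce^R<1/\delta$. The other two stopping conditions do not depend on $R$ or $\tau_*$. They are met with probability at most $Cj^{-2}+C\exp(-c(\log j)^{3/2})$. Let $\tau_*\downarrow0$, sum over $R$, and apply the Borel--Cantelli lemma. Almost surely, for all large $j$, we have $\sup_r|\gamma_r|\le(\log j)^{3/4}$ and
\[
e^{-R}(u_r^\circ+\delta)\le u_r+\delta\le e^R(u_r^\circ+\delta),\qquad r\in[\tfrac12,1],
\]
for all integers $R\in[R_0,\log j]$. Here $u_r^\circ$ is $w^\circ$ at $s=r$, so $ce^{-C\nu^2}\le u^\circ_r\le Ce^{-c\nu^2}$.

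Take $R=\lceil C_4(1+\nu)\rceil$, with $C_4\ge R_0$ so large that $\delta\le\frac12e^{-R}u_r^\circ(\z)$. This choice is allowed if $\nu\le c_1\log j$, for a small $c_1$. It gives $\frac12e^{-R}u^\circ_r\le u_r\le2e^Ru_r^\circ$, and hence \eqref{goal}.

For $\nu>c_1\log j$, use \eqref{one} with $L=(\log j)^{3/2}$. By the Borel--Cantelli lemma, it holds for all large $j$. In this range $L+|\gamma_r|^2=o(\nu^2)$ as $j\to\infty$, so \eqref{goal} follows again. This completes the proof of Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{topt}}\label{s6}

For $k\ge1$, let
\[
n_k=4^k,\qquad r_k=1-2n_k^{-2},\qquad I_k=[r_k,r_k+n_k^{-2}].
\]
These intervals are disjoint. Given $0\le\eps_k\le\min\{\frac12,\frac14\omega(1/n_k)\}$, put
\[
\sigma_r(v)=\eps_k\cos(n_kv)\quad\text{for }r\in I_k,\qquad\sigma_r=0\quad\text{otherwise}.
\]
By concavity, $|\sigma_r(v)-\sigma_r(v')|\le\eps_k\min\{2,n_k|v-v'|\}\le\frac12\omega(|v-v'|)$. The same bound holds for $\sqrt{1-\sigma_r^2}$. The coefficients are bounded, and Lipschitz in $v$ on $[0,s]$ for each $s<1$. So \eqref{ex} has a unique strong solution. By L\'evy's theorem, $V$ is a Brownian motion.

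\subsection{A singular filter}

If $(\mathrm D_2)$ fails, take the largest admissible $\eps_k$. Then $A_p=\sum_{k\le p}\eps_k^2\to\infty$. Let
\[
\xi_k=n_k\int_{I_k}dW^1,\qquad S_p(v)=\sum_{k\le p}\eps_k\xi_k\sin(n_kv).
\]
For fixed $v$ we have $E[S_p(v)^2]\le A_p$. We show that $S_p(V_1)$ is of order $A_p$.

Put $\eta_k=\xi_k\sin(n_kV_1)$ and $m_k=E[\eta_k\mid\F_{r_k}]$. The process $e^{-n_k^2(1-r)/2}\sin(n_kV_r)$ is a martingale. Computing its bracket with $W^1$, we find
\[
m_k=\eps_kn_k^2\int_{I_k}e^{-n_k^2(1-r)/2}E\big[\cos^2(n_kV_r)\mid\F_{r_k}\big]dr\ge c\eps_k,
\]
because the conditional expectation is at least $\frac12(1-e^{-2n_k^2(r-r_k)})$. For $j<k$, replacing $V_1$ by $V_{r_k}$ makes $\eta_j-m_j$ measurable for $\F_{r_k}$, and changes it by at most $\sqrt2\,n_j/n_k$ in $L^2$. Hence
\[
\big|E[(\eta_j-m_j)(\eta_k-m_k)]\big|\le C4^{-|k-j|},\qquad E\Big(S_p(V_1)-\sum_{k\le p}\eps_km_k\Big)^2\le CA_p .
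\]
Take a subsequence along which $\sum1/A_p<\infty$. Along it, $\liminf S_p(V_1)/A_p\ge c$ almost surely, whereas $S_p(v)/A_p\to0$ almost surely for each $v$. The random set $\{v:\liminf S_p(v)/A_p\ge c\}$ depends only on $Y$. It carries the conditional law of $V_1$, and by Fubini's theorem it is almost surely Lebesgue null. This proves i).

\subsection{Failure of the upper bound}

If $(\mathrm D_1)$ fails, take $\eps_k=\min\{\frac14\omega(1/n_k),\frac1{8k}\}$. Cauchy's condensation test shows that $\sum\eps_k=\infty$. A Gaussian upper bound would give the conditional law of $V_1$ modulo $2\pi$ a bounded density. We prove that this has probability zero.

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$. For $m\in\mathbb Z$, let $c_r(m)=E[e^{-imV_r}\mid\F^Y_{0,r}]$. The filtering equation gives $c_r(m)=e^{-m^2r/2}+\sum_jd_j(r,m)$, where
\[
d_j(r,m)=\frac{\eps_j}{2i}\int_{I_j\cap[0,r]}m\,e^{-m^2(r-\rho)/2}\big(c_\rho(m-n_j)+c_\rho(m+n_j)\big)dW^1_\rho .
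\]
Put $\alpha_j(m)=\sup_{r\in I_j}\|c_r(m)\|\le1$ and $\bar\alpha_j(m)=\frac12(\alpha_j(m-n_j)+\alpha_j(m+n_j))$. By the It\^o isometry,
\begin{equation}\label{dj}
\|d_j(r,m)\|\le\eps_j\bar\alpha_j(m),\qquad\text{and}\qquad\|d_j(r,m)\|\le\eps_j\frac{|m|}{n_j}e^{-m^2/(4n_j^2)}\bar\alpha_j(m)\quad\text{if }r\ge r_{j+1}.
\end{equation}
Thus $\alpha_k(m)\le e^{-m^2r_1/2}+\sum_{j\le k}\eps_j\bar\alpha_j(m)$. Iterating this inequality shows that $B_k=\sum_m\alpha_k(m)$ is finite, and then $B_k\le C+\sum_{j\le k}\eps_jB_j$. It follows that $B_k\le C\prod_{j\le k}(1-\eps_j)^{-1}\le Ck^{1/4}$. With \eqref{dj}, we get
\begin{equation}\label{flat}
\eps_kB_k\le Ck^{-3/4},\qquad\sum_m|m|\,\|c_{r_k}(m)\|\le C+C\sum_{j<k}\eps_jn_jB_j\le Cn_kk^{-3/4}.
\end{equation}

Let $f_k$ and $p_k$ be the $2\pi$-periodic functions with Fourier coefficients
\[
\hat f_k(m)=e^{-m^2/n_k^2}c_{r_k}(m)=e^{-m^2/2}+\sum_{j<k}d_j(1,m),\qquad\hat p_k(m)=e^{-m^2/n_k^2}c_1(m).
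\]
They are non-negative, with mean $1$. The function $p_k$ is a mollification of the periodized filter, so it suffices to prove that $\sup_k\|p_k\|_\infty=\infty$. We have
\[
\hat p_k(m)-\hat f_k(m)=(e^{-m^2/n_k^2}-1)\hat f_k(m)+e^{-m^2/n_k^2}\sum_{j\ge k}d_j(1,m).
\]
Therefore \eqref{dj} and \eqref{flat} give
\begin{equation}\label{pf}
E\|p_k-f_k\|_\infty+n_k^{-1}E\|f_k'\|_\infty\le Ck^{-3/4}.
\end{equation}

We now identify the main part of $\hat f_{k+1}(m)-\hat f_k(m)=d_k(1,m)$. For $\rho\in I_k$,
\[
\|c_\rho(l)-\hat f_k(l)\|\le\eps_k\bar\alpha_k(l)+C|l|n_k^{-1}\|c_{r_k}(l)\| .
\]
The function $m\mapsto me^{-m^2(1-\rho)/2}$ is $1$-Lipschitz and bounded by $Cn_k$. In the two terms of $d_k(1,m)$, write $m=l\pm n_k$. Replace $c_\rho(l)$ by $\hat f_k(l)$, and replace this function by its value at $\pm n_k$. By \eqref{flat}, the sum over $m$ of the $L^2$ errors is at most $C\eps_kk^{-3/4}$. We obtain
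\begin{equation}\label{riesz}
f_{k+1}(v)=\big(1+\eps_k\xi_k\sin(n_kv)\big)f_k(v)+g_k(v),\qquad E\|g_k\|_\infty\le Ck^{-7/4},
\end{equation}
where now $\xi_k=n_k\int_{I_k}e^{-n_k^2(1-\rho)/2}dW^1_\rho$. These are independent, identically distributed, non-degenerate Gaussian variables.

Almost surely, $\sum\|g_k\|_\infty<\infty$ and $\sum\eps_k|\xi_k|=\infty$, and the two random quantities in \eqref{pf} tend to zero along the perfect squares. Fix such an outcome. Since $\max f_k\ge1$, there is $k_0$ such that $\sum_{k\ge k_0}\|g_k\|_\infty\le\frac14$ and $f_{k_0}\ge\frac12$ on a closed interval of length $8\pi/(3n_{k_0})$.

Every closed interval of length $8\pi/(3n_k)$ contains a closed interval of length $2\pi/(3n_k)=8\pi/(3n_{k+1})$ on which $\xi_k\sin(n_kv)\ge|\xi_k|/2$. Nested intervals give a point $v_*$ with $f_{k_0}(v_*)\ge\frac12$ at which this inequality holds for all $k\ge k_0$. By \eqref{riesz},
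\[
f_k(v_*)\ge\frac14\prod_{k_0\le j<k}\Big(1+\frac{\eps_j|\xi_j|}2\Big)\longrightarrow\infty .
\]
Hence $\|p_k\|_\infty\to\infty$ along the perfect squares. This proves ii). \qed

\section{Summary of notations}\label{s7}

\begin{itemize}
\item $\X_I$ is an iterated bracket, and $|I|$ is its weight.
\item $u_s$ is a measure-valued solution of \eqref{spde}. For a fundamental solution, $\pG(t,z;s,\cdot)$ is its density.
\item $\Gamma_\lambda(\tau,\cdot)$ is the Gaussian density with covariance $\lambda\mathcal C(\tau)$, and $\gamma_s^{t,z}$ is the random centre in \eqref{gauss}.
\item In Section \ref{s4}, $\cB(\z,\ell)$ is a ball of the control metric, $\Psi_\rho$ is the moving chart, and $\Y_I$ are the rescaled fields. The local oscillation and local size of the solution are $\cE$ and $\cM$.
\item In Section \ref{s5}, $w_r^s=K_{r,s}*u_r$ is the mollified solution, $\tau=s-r$, and $\nabla$ is the gradient in the directions of the noise.
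\end{itemize}

\end{document}
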